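# Lattice tilings of separable Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every separable Banach space whose dual contains $\ell_1$ is tiled by the translates of one bounded symmetric convex body along a discrete subgroup. This covers every separable space containing $c_0$ or $\ell_1$. The tile can be taken within a factor $3+\varepsilon$ of the unit ball, and within $1+\varepsilon$ in $\ell_1$, $L_1[0,1]$ and $C[0,1]$. It can also be taken to be a Voronoi cell for a continuous inner product. Conversely, no infinite-dimensional separable reflexive space has a tiling by translates that is of Voronoi type or, more generally, regular. Hence an infinite-dimensional separable Banach lattice has a Voronoi lattice tiling if and only if it is not reflexive.

## 1. Introduction

A lattice in $\mathbb R^n$ has a basis, and it has a bounded convex fundamental domain. The first fact survives in infinite dimensions: discrete subgroups of normed spaces are free (Steprāns [S]; Kania and Kostana [KK]). This paper concerns the second. Which Banach spaces contain a discrete subgroup with a bounded convex fundamental domain?

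All spaces are real. A *body* is a bounded closed convex set with non-empty interior. A *tiling* is a cover by bodies with pairwise disjoint interiors. A *lattice tiling* has the form $\{C+\lambda:\lambda\in\Lambda\}$, where $\Lambda$ is a subgroup, necessarily discrete.

### Previous results

- The integer grid gives a lattice tiling of $c_0$. For cardinals with $\kappa^{\aleph_0}=\kappa$, Klee [K] tiled $\ell_1(\kappa)$ by unit balls. De Bernardi, Russo and Somaglia [DRS] obtained lattice tilings of $\ell_1(\kappa)$ and $\ell_2(\kappa)$ for these $\kappa$. These transfinite constructions treat the points of the space one at a time and do not apply to separable spaces. The separable examples listed in [DRS] are all based on the cube of $c_0$.
- Approximate lattice tilings exist much more widely [DOSZ, DRS]. In particular, every separable octahedral space has, for each $\varepsilon>0$, a lattice packing by unit balls whose $(1+\varepsilon)$-dilates cover [DRSS1]. However, $\ell_1$ has no exact tiling by its own balls [DRSS2].
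- A tiling is *$K$-normal* if, for some fixed $r$, each tile lies between concentric balls of radii $r$ and $Kr$. Preiss [P] constructed a normal tiling of $\ell_2$. Deville and Jiménez-Sevilla [DJ] obtained normal tilings of all separable spaces by star-shaped sets and recorded the convex case as open.
- Fonf and Lindenstrauss [FL] asked whether an infinite-dimensional separable reflexive space can be tiled by translates of a body. They showed that Voronoi cells for the norm of $\ell_2$ cannot give such a tiling.

### New results

We use the analogues of the two classical fundamental domains.

Sequences $(b_j)_{j\ge1}\subset X$ and $(f_j)_{j\ge1}\subset X^*$ form a *triangular system* if
$$f_j(b_j)=1,\qquad f_i(b_j)=0\quad(i<j).$$
A *brick tiling* is a lattice tiling in which, for some triangular system,
$$\Lambda=\bigoplus_j\mathbb Z b_j,\qquad C=\{x:|f_j(x)|\le\tfrac12\text{ for all }j\}.\tag{1}$$

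A *Voronoi tiling* is a lattice tiling whose tile is
$$V=\{x\in X:|x|\le|x-\lambda|\text{ for all }\lambda\in\Lambda\},\tag{2}$$
where $|\cdot|$ is the norm of a continuous inner product on $X$. This norm may be strictly weaker than $\|\cdot\|$, but $V$ must be a body for $\|\cdot\|$. Voronoi tilings are face-to-face: the intersection of two tiles is the intersection of either one with their bisecting hyperplane.

A norm is *octahedral* if for every finite-dimensional subspace $G$ and every $c<1$ there is a unit vector $e$ with $\|x+te\|\ge c(\|x\|+|t|)$ for all $x\in G$ and $t\in\mathbb R$. The usual norms of $\ell_1$, $L_1[0,1]$ and $C[0,1]$ are octahedral.

**Theorem A.** *A separable Banach space $X$ has a brick tiling if and only if $X^*$ contains an isomorphic copy of $\ell_1$.*

*In that case, for every $K>3$ there is a discrete subgroup of $X$ that gives both a brick tiling, with tile $C$, and a Voronoi tiling, with tile $V$, where*
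$$B_X\subset C\subset KB_X,\qquad B_X\subset V\subset KB_X .$$
*If the norm is octahedral, this holds for every $K>1$.*

For separable $X$, the hypothesis is equivalent to $c_0$ being a quotient of $X$ (see [LT]). It holds whenever $X$ contains $c_0$ or $\ell_1$. Indeed, $X^*$ then maps onto $\ell_1$ or $\ell_\infty$, and a bounded lift of an $\ell_1$-sequence is an $\ell_1$-sequence. Theorem A has the following consequences.

1. For every $\varepsilon>0$, each of $\ell_1$, $L_1[0,1]$ and $C[0,1]$ has a $(1+\varepsilon)$-equivalent norm whose unit ball gives a lattice tiling. Thus the obstruction of [DRSS2] disappears under arbitrarily small changes of the norm.
2. A separable space with a lattice tiling need not contain $c_0$. It can even be saturated with reflexive subspaces, as some Bourgain–Delbaen preduals of $\ell_1$ are [BD].
3. Every separable Banach space $Y$ is complemented in a separable space with a lattice tiling, namely $Y\oplus c_0$.
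4. All spaces covered by Theorem A have convex $(3+\varepsilon)$-normal tilings in every equivalent norm. This answers the question in [DJ] for this class.

For the negative results, call a tiling $\{C+t:t\in T\}$ *regular* if there are continuous affine functions $a_t$ such that
$$C+t=\{x:a_t(x)\ge a_s(x)\text{ for all }s\in T\}.$$
Here $T$ need not be a group and $C$ need not be symmetric. Voronoi tilings are regular, with $a_\lambda(x)=2\langle\lambda,x\rangle-|\lambda|^2$.

**Theorem B.** *Let $X$ be an infinite-dimensional Banach space.*

*(a) If $X$ is separable and reflexive, it has no regular tiling by translates of a body.*

*(b) Suppose that $X^*$ is an Asplund space, for example that $X$ is reflexive or $X^{**}$ is separable. If $X$ has a Voronoi tiling, then $X$ is isomorphic to a non-separable Hilbert space.*

The case left in (b) does occur, by [DRS]. A non-reflexive Banach lattice contains $c_0$ or $\ell_1$ [LT, Vol. II, Theorem 1.c.5]. The two theorems therefore give the following.

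**Corollary C.** *For an infinite-dimensional separable Banach lattice, or a Banach space with an infinite unconditional basis, the following are equivalent: it has a brick tiling; it has a Voronoi tiling; it has a regular tiling by translates of a body; it is not reflexive.*

We do not settle the Fonf–Lindenstrauss question in full. Our results answer it negatively for regular tilings and for brick tilings. The general case remains open.

### Method

Given a triangular system, one can round the coordinates $f_1,f_2,\dots$ of a vector successively, as in Babai's nearest-plane algorithm [B]. The translates in (1) cover $X$ if this procedure always makes only finitely many non-zero corrections. The difficulty is to achieve this while $\sup_j|f_j|$ is an equivalent norm.

We build the system in finite blocks. The integers produced by a block either all vanish or locate the current vector very accurately. The possible non-zero outputs are linearly independent up to sign. We can therefore choose the vectors $b_j$ so that each output subtracts a separately prescribed vector. One such subtraction in a sufficiently late block leaves a remainder too short to trigger any later block. As in [P], every point is eventually handled because it is eventually close to the finite-dimensional subspaces used in the construction.

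## 2. A supply of functionals

**Lemma 1.** *Let $X$ be separable. Assume either that $X^*$ contains $\ell_1$ and $K>3$, or that the norm is octahedral and $K>1$. Then there are numbers $1\le M<L<K$ and sets $\mathcal F_1,\mathcal F_2,\ldots\subset B_{X^*}$ with the following properties.*

**(F1)** *If $j_1<\dots<j_m$, $f_i\in\mathcal F_{j_i}$ and $v\in\mathbb R^m$, then some $z\in X$ satisfies $f_i(z)=v_i$ for all $i$ and $\|z\|\le M\|v\|_\infty$.*

**(F2)** *Let $E\subset X$ be finite-dimensional and $\delta>0$. For all sufficiently large $j$ and every $g\in B_{X^*}$, some $f\in\mathcal F_j$ satisfies $\|(f-g/L)|_E\|\le\delta$.*

*Proof.* For (F1) it suffices to find $c\in(1/L,1)$ such that every such choice of functionals satisfies
$$\Big\|\sum a_if_i\Big\|\ge c\sum|a_i|.\tag{3}$$
Indeed, by separation, the image of $B_X$ under $(f_1,\dots,f_m)$ then contains the open cube $(-c,c)^m$. So any $M\in(1/c,L)$ works.

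*First case.* Choose $3<L<K$ and $\varepsilon>0$ with $(L-1)(1-\varepsilon)>2$. James's distortion theorem [J] gives $u_j\in B_{X^*}$ with $\|\sum a_ju_j\|\ge(1-\varepsilon)\sum|a_j|$. Since $X$ is separable, we may assume that $(u_j)$ converges weak\*. Then $h_j=(u_{2j}-u_{2j-1})/2$ is weak\* null and satisfies the same lower estimate. Put
$$\mathcal F_j=(1-1/L)h_j+L^{-1}B_{X^*}.$$
Inequality (3) holds with $c=((L-1)(1-\varepsilon)-1)/L>1/L$. Property (F2) holds because $\|h_j|_E\|\to0$.

*Octahedral case.* Choose $1<L<K$, $c\in(1/L,1)$, and $c_m\in(0,1)$ with $\prod c_m\ge c$. Choose finite-dimensional subspaces $G_1\subset G_2\subset\cdots$ with dense union, and unit vectors $e_m\in G_{m+1}$, such that $\|x+te_m\|\ge c_m(\|x\|+|t|)$ for $x\in G_m$. By induction, all finite sums satisfy
$$\Big\|x+\sum_{m\ge j}t_me_m\Big\|\ge c\Big(\|x\|+\sum_{m\geq j}|t_m|\Big)\qquad(x\in G_j).\tag{4}$$
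Let $\sigma_j(m)=(-1)^{\lfloor m/2^j\rfloor}$ and
$$\mathcal F_j=\{f\in B_{X^*}:f(e_m)=c\,\sigma_j(m)\text{ for all }m\ge j\}.$$
Any finitely many of the $\sigma_j$ take every prescribed pattern of signs at arbitrarily large $m$. This gives (3).

By (4) and the Hahn–Banach theorem, for each $g\in B_{X^*}$ some $f\in\mathcal F_j$ equals $g/L$ on $G_j$. For large $j$, every point of $B_E$ is within $\delta/2$ of $G_j$. This gives (F2). ∎

## 3. A finite-dimensional coding lemma

**Lemma 2.** *Let $E\ne\{0\}$ be a finite-dimensional normed space, $R>0$ and $0<\tau\le1/7$. There are $m\in\mathbb N$, a linear map $S:E\to\mathbb R^m$ and a real lower triangular $m\times m$ matrix $A$ with unit diagonal such that the following holds. Call $n\in\mathbb Z^m$ a* code *of $x\in E$ if*
$$\|x\|\le R\quad\text{and}\quad\|Sx-An\|_\infty\le\tfrac12+\tau .$$
*Then:*

*(a) $(1-\tau)\|x\|\le\|Sx\|_\infty\le\|x\|$ for all $x\in E$.*

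*(b) If $x$ and $x'$ have a common non-zero code, then $\|x-x'\|\le7\tau$.*

*(c) The set of all non-zero codes has the form $\{\pm n^1,\dots,\pm n^p\}$, where $p\ge0$ and $n^1,\dots,n^p$ are linearly independent over $\mathbb R$.*

*Proof.* We construct $S$ and $A$ row by row. The $i$-th row is a pair $(s_i,\ell_i)$, where $s_i\in B_{E^*}$ and $\ell_i$ is a real linear form in the preceding digits. It imposes the condition
$$|s_i(x)-\ell_i(n_1,\dots,n_{i-1})-n_i|\le\tfrac12+\tau.$$
At each step the set of codes is finite, is symmetric and contains $0$. A code of $x$ for a longer system restricts to a code of $x$ for a shorter one.

**Step 1: detection.** Choose $g_1,\dots,g_N\in B_{E^*}$ with $\max_k|g_k(x)|\ge(1-\tau)\|x\|$ on $E$. Start with the rows $(g_k,0)$. This ensures (a).

**Step 2: localization.** Fix an integer $q\ge1/\tau$. For each non-zero code $\nu\in\mathbb Z^N$ from Step 1, choose a linear form $\ell_\nu$ in the first $N$ digits with $\ell_\nu(\nu)=1$. For each such $\nu$ add the rows
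$$\Big(\frac{g_k}{2},\ \frac iq\,\ell_\nu\Big),\qquad 1\le k\le N,\quad 0\le i<q,$$
and denote the corresponding digits by $n_{\nu,k,i}$.

If the first $N$ digits of a code of $x$ vanish, then
$$|g_k(x)|/2\le\tfrac14+\tfrac\tau2<\tfrac12-\tau$$
for all $k$, so the new digits vanish too. Hence a non-zero code begins with some $\nu\ne0$.

Suppose that $x$ and $x'$ share such a code, and fix $k$. The $q$ numbers $i/q+n_{\nu,k,i}$ are distinct elements of $q^{-1}\mathbb Z$, so two of them differ by at least $1-1/q$. Both $g_k(x)/2$ and $g_k(x')/2$ are within $\frac12+\tau$ of each of these two numbers. Consequently
$$|g_k(x-x')|/2\le 1/q+2\tau\le3\tau.$$
Thus $\|x-x'\|\le6\tau/(1-\tau)\le7\tau$, which is (b).

**Step 3: independence.** All remaining rows have the form $(0,-\varphi/3)$, where $\varphi$ is an integer linear form in the preceding digits. Since $\frac12+\tau<\frac23$, such a row forces the new digit to be $[\varphi/3]$, the integer nearest to $\varphi/3$. Each code therefore extends uniquely, and zero extends to zero. So (a) and (b) are preserved.

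First, for each digit $a_0$ from Steps 1 and 2, append digits
$$a_1=[a_0/3],\quad a_2=[a_1/3],\quad\dots,\quad a_r=[a_{r-1}/3],$$
with $r$ so large that $a_r=0$ for all of the finitely many codes. We have $a_s-3a_{s+1}\in\{-1,0,1\}$. By backward induction, the chain $(a_0,\dots,a_r)$ is determined by its residues modulo $3$. So if there are now $d$ rows, distinct codes $v\in\mathbb Z^d$ are distinct modulo $3$.

Finally, for each $\alpha\in\{0,1,2\}^d$ append the digit $[\alpha\cdot v/3]$. Then
$$\sin\frac{2\pi\,\alpha\cdot v}{3}=\frac{\sqrt3}{2}\big(\alpha\cdot v-3[\alpha\cdot v/3]\big)$$
is a linear function of the full code.

Choose one code $n^h$ from each pair of opposite non-zero codes, and let $v^h$ consist of its first $d$ digits. If $\sum_h c_hn^h=0$, then
$$\sum_hc_h\big(e^{2\pi i\,\alpha\cdot v^h/3}-e^{-2\pi i\,\alpha\cdot v^h/3}\big)=0\qquad\text{for all }\alpha .$$
The $2p$ vectors $\pm v^h$ are distinct modulo $3$, so they define distinct characters of $(\mathbb Z/3\mathbb Z)^d$. Distinct characters are linearly independent. Hence all $c_h$ vanish, which proves (c). ∎

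## 4. A triangular system for which rounding terminates

For a triangular system, a vector $x\in X$ and a sequence $n\in\mathbb Z^{\mathbb N}$, put
$$r_j(x,n)=f_j\Big(x-\sum_{i\le j}n_ib_i\Big).$$
By triangularity, the sum may be extended to $i\le J$ for any $J\ge j$ without changing the value.

Call $n$ an *$\eta$-expansion* of $x$ if $|r_j(x,n)|\le\frac12+\eta$ for all $j$. Since $f_j(b_j)=1$, any finite sequence of digits can be continued by rounding so that $|r_j|\le\frac12$ at all later indices. In particular, every $x$ has a $0$-expansion.

**Proposition 3.** *Let $X$, $M$ and $L$ be as in Lemma 1. For every sufficiently small $\eta>0$ there is a triangular system with $\|f_j\|\le1$ such that:*

*(i) $\sup_j|f_j(x)|\ge(1-3\eta)\|x\|/L$ for all $x\in X$;*

*(ii) every $\eta$-expansion of every $x\in X$ is eventually zero.*

*Proof.* Put
$$\tau=3\eta,\qquad \rho=\eta+7L\tau+M(\tfrac12+2\tau).$$
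Since $M<L$, for small $\eta$ we have $\tau\le1/7$ and
$$(\rho+\eta)/L<\tfrac12-\tau.\tag{5}$$
Let $(d_k)$ be a dense sequence of non-zero vectors in $X$. We construct the system in finite blocks. The functionals are always taken from sets $\mathcal F_j$ with strictly increasing indices, so (F1) applies to all the functionals chosen up to any point.

**Construction of block $k$.** Suppose that the earlier blocks consist of $(b_j,f_j)_{j\le J}$, where $J=0$ if $k=1$. Put
$$P=(f_1,\dots,f_J):X\to\mathbb R^J,\qquad E_k=\operatorname{span}\{d_1,\dots,d_k,b_1,\dots,b_J\}.$$
If $\|x\|\le k$, the inequalities $|r_j(x,n)|\le\frac12+\eta$ for $j\le J$ bound $n_1,\dots,n_J$ successively. So there is $R_k\ge k+1$ such that, for all such $x$ and $n$,
$$\Big\|x-\sum_{j\le J}n_jb_j\Big\|\le R_k-1.\tag{6}$$

Apply Lemma 2 to $E_k$ with the norm $\|\cdot\|/L$ and radius $R_k/L$. We obtain $m$, $S$, $A$ and $n^1,\dots,n^p$. In the original norm,
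$$(1-\tau)\|y\|/L\le\|Sy\|_\infty\le\|y\|/L\qquad(y\in E_k),\tag{7}$$
and two vectors with a common non-zero code are at distance at most $7L\tau$.

By the Hahn–Banach theorem, each coordinate of $S$ is the restriction of some $g/L$ with $g\in B_{X^*}$. By (F2) we can choose the next functionals $F=(f_{J+1},\dots,f_{J+m})$ so that
$$\|Fy-Sy\|_\infty\le\eta\qquad(y\in E_k,\ \|y\|\le R_k).\tag{8}$$

Call $n^h$ *relevant* if it is a code of some $y^h\in E_k$ with $\|Py^h\|_\infty\le\frac12+\tau$. For each relevant $n^h$ fix one such $y^h$. By (8), $\|Fy^h-An^h\|_\infty\le\frac12+2\tau$. So (F1) gives $z^h\in X$ with
$$Pz^h=Py^h,\qquad Fz^h=Fy^h-An^h,\qquad\|z^h\|\le M(\tfrac12+2\tau).\tag{9}$$

There is a linear map $\beta:\mathbb R^m\to X$ such that
$$P\beta=0,\qquad F\beta=A,\qquad \beta n^h=y^h-z^h\quad\text{for all relevant }n^h.\tag{10}$$
Indeed, the relevant $n^h$ are linearly independent, so we may define $\beta$ on them by the last formula. By (9), the first two identities hold on these vectors. Complete them to a basis of $\mathbb R^m$. For each additional basis vector $v$, use (F1) to choose $\beta v$ with $P\beta v=0$ and $F\beta v=Av$.

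Let $b_{J+1},\dots,b_{J+m}$ be the images under $\beta$ of the standard basis vectors. Since $P\beta=0$ and $A$ is lower triangular with unit diagonal, the enlarged system is triangular. This completes block $k$.

**Proof of (i).** If $x\in\operatorname{span}\{d_k:k\in\mathbb N\}$, then (7) and (8), applied in a sufficiently late block, give
$$\sup_j|f_j(x)|\ge(1-\tau)\|x\|/L-\eta.$$
Apply this to $tx$ and let $t\to\infty$ to remove the last term. Then (i) follows by density.

**Proof of (ii).** Let $(n_j)$ be an $\eta$-expansion of $x$. Choose $k_0$ so that $\|x\|\le k$ and $\operatorname{dist}(x,E_k)<\eta$ for all $k\ge k_0$.

Fix $k\ge k_0$ and use the notation of block $k$. Let
$$y=x-\sum_{j\le J}n_jb_j,\qquad \nu=(n_{J+1},\dots,n_{J+m}).$$
Thus $y$ is the remainder before the block, and $y-\beta\nu$ is the remainder after it. The definition of an expansion gives
$$\|Py\|_\infty\le\tfrac12+\eta,\qquad\|Fy-A\nu\|_\infty\le\tfrac12+\eta.$$
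Since $x-y\in E_k$, there is $y'\in E_k$ with $\|y-y'\|<\eta$. By (6), $\|y'\|\le R_k$. Using (8), we obtain
$$\|Py'\|_\infty\le\tfrac12+\tau,\qquad\|Sy'-A\nu\|_\infty\le\tfrac12+\tau.\tag{11}$$
In particular, $\nu$ is a code of $y'$. We draw two conclusions.

*If $\nu\ne0$, then $\|y-\beta\nu\|\le\rho$.* Write $\nu=\sigma n^h$ with $\sigma=\pm1$. By (11), $n^h$ is relevant. The vectors $y'$ and $\sigma y^h$ share the code $\nu$. By (10),
$$y-\beta\nu=(y-y')+(y'-\sigma y^h)+\sigma z^h .$$
The three terms have norms at most $\eta$, $7L\tau$ and $M(\frac12+2\tau)$, whose sum is $\rho$.

*If $\|y\|\le\rho$, then $\nu=0$.* By (5) and (7), $\|Sy'\|_\infty<\frac12-\tau$. So (11) gives $\|A\nu\|_\infty<1$. If $\nu$ were non-zero, its first non-zero coordinate would also be a coordinate of $A\nu$, which is impossible.

Hence, if any block with $k\ge k_0$ contains a non-zero digit, all later blocks vanish. This proves (ii). ∎

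## 5. Proof of Theorem A

Assume that $X^*$ contains $\ell_1$. Take the system from Proposition 3, and define $\Lambda$ and $C$ by (1). The $b_j$ are linearly independent by triangularity.

**The brick tiling.** By (i),
$$\tfrac12B_X\subset C\subset\frac{L}{2(1-3\eta)}B_X.\tag{12}$$
Every $x$ has a $0$-expansion $n$, and $n$ is finitely supported by (ii). Then $x-\sum n_jb_j\in C$. Thus $C+\Lambda=X$.

If $0\ne\lambda=\sum n_ib_i\in\Lambda$ and $n_j$ is its first non-zero coefficient, then $|f_j(\lambda)|=|n_j|\ge1$. Since $|f_j|<\frac12$ on the interior of $C$, the interiors of $C$ and $C+\lambda$ are disjoint. We have a brick tiling.

**The Voronoi tiling.** Define $\omega\in(0,1)$ by $(1-\omega)^{-1}=(1+2\eta)^2$, and put
$$\langle x,y\rangle=\sum_{j\ge1}\omega^jf_j(x)f_j(y).$$
This is a continuous inner product. Define $V$ by (2). It is closed, convex and symmetric. Its translates by distinct elements of $\Lambda$ have disjoint interiors, because they lie on opposite sides of a bisecting hyperplane.

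Fix $x\in X$. For an arbitrary integer sequence $n$, put
$$\mathcal E(n)=\sum_j\omega^jr_j(x,n)^2\in[0,\infty].$$
If $n$ is finitely supported, then $\mathcal E(n)=|x-\sum n_jb_j|^2$.

The function $\mathcal E$ is lower semicontinuous in the product topology. The inequality $\mathcal E(n)\le\mathcal E(0)$ bounds each $r_j(x,n)$, and hence successively each $n_j$. So this sublevel set is compact, and $\mathcal E$ attains its minimum.

*Every minimizer is an $\eta$-expansion of $x$.* Suppose that $|r_j(x,n)|>\frac12+\eta$. Keep the digits before $j$ and choose all remaining digits by rounding. The new contribution of the indices $i\ge j$ is at most
$$\frac14\sum_{i\ge j}\omega^i=\omega^j(\tfrac12+\eta)^2.$$
This is less than the old contribution of the index $j$ alone, so $n$ was not a minimizer.

By (ii), every minimizer is finitely supported. Thus $x$ has a nearest point in $\Lambda$ for the norm $|\cdot|$, and $V+\Lambda=X$.

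If $x\in V$, it follows that the zero sequence is a minimizer, so $x\in(1+2\eta)C$. If $\sup_j|f_j(x)|<\frac12-\eta$, then an $\eta$-expansion of $x$ cannot have a first non-zero digit, so $x\in V$. Taking closures, we get
$$(1-2\eta)C\subset V\subset(1+2\eta)C.\tag{13}$$
In particular, $V$ is a body.

By (12) and (13), both $C$ and $V$ lie between the balls of radii
$$\tfrac12-\eta\qquad\text{and}\qquad\frac{(1+2\eta)L}{2(1-3\eta)}.$$
The ratio of the larger radius to the smaller tends to $L<K$ as $\eta\to0$. Choose $\eta$ small and dilate both tilings by $(\frac12-\eta)^{-1}$. This gives the required inclusions.

**Necessity.** Suppose that (1) is a brick tiling, with $C\subset RB_X$. Since $C$ is a neighbourhood of $0$, the sequence $(f_j)$ is bounded.

Fix signs $\sigma_1,\dots,\sigma_m$. By triangularity there is $x$ with $f_j(x)=\sigma_j/3$ for $j\le m$. Choose $\lambda\in\Lambda$ with $x-\lambda\in C$. The first $m$ coefficients of $\lambda$ vanish, since a first non-zero coefficient at an index $j\le m$ would give $|f_j(x-\lambda)|\ge2/3$. Hence $f_j(x-\lambda)=\sigma_j/3$ for $j\le m$. As the signs were arbitrary,
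$$\Big\|\sum_{j\le m}a_jf_j\Big\|\ge\frac1{3R}\sum_{j\le m}|a_j|.$$
So $(f_j)$ is equivalent to the unit vector basis of $\ell_1$. ∎

## 6. Proof of Theorem B

We need a special case of Fonf's theorem on countable boundaries (see [FLP]). We include the short standard proof.

**Lemma 4.** *Let $Y$ be an infinite-dimensional reflexive space. There is no sequence $(g_n)\subset Y^*$ such that $\|u\|=\max_n|g_n(u)|$ for every $u\in Y$, with the maximum attained.*

*Proof.* Suppose that there is. The norm $\|u\|'=\sup_n(1+1/n)|g_n(u)|$ is equivalent to $\|\cdot\|$, and $\|u\|'>\|u\|$ for $u\ne0$.

Given $u$ with $\|u\|'=1$, choose $N$ with $(1+1/N)\|u\|<1$. Every sufficiently small $h\in\bigcap_{n\le N}\ker g_n$ satisfies $\|u\pm h\|'\le1$. So the weakly compact unit ball of $\|\cdot\|'$ has no extreme points. This contradicts the Krein–Milman theorem. ∎

**Proof of (a).** Suppose that $\{C+t:t\in T\}$ is a regular tiling. By separability, $T$ is countable. After translating and dilating, we may assume that $0\in T$ and that $C$ contains a ball of radius $1$. Then
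$$\|t\|\ge2\qquad(t\in T\setminus\{0\}).\tag{14}$$

Subtract $a_0$ from every $a_t$, and put $\phi=\max_ta_t$. The maximum is attained everywhere because the tiles cover $X$. The function $\phi$ is finite, convex and lower semicontinuous, hence continuous. Moreover, $\phi\ge0$ and $C=\{\phi=0\}$. Write $a_t'$ for the linear part of $a_t$.

Bounded sets in reflexive spaces are dentable. So there is a non-empty slice $W=\{y\in C:g(y)>\alpha\}$ of diameter less than $1$, where $g\in X^*$. Choose $x\in W\cap\operatorname{int}C$ and $r>0$ with $x+2rB_X\subset C$. For $\varepsilon>0$ let
$$Q_\varepsilon=\{u\in\ker g:\phi(x+2u)\le\varepsilon,\ \phi(x-2u)\le\varepsilon\}.$$
This is a closed, convex, symmetric neighbourhood of $0$ in $\ker g$. It is defined by the countably many inequalities
$$\frac{2|a_t'(u)|}{\varepsilon-a_t(x)}\le1\qquad(t\in T).$$
Since $\phi$ is continuous and its defining maximum is attained, equality holds for some $t$ at each boundary point. If $Q_\varepsilon$ were bounded, it would be the unit ball of an equivalent norm on $\ker g$ that contradicts Lemma 4.

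So $Q_\varepsilon$ is unbounded. We can therefore choose $u_k\in Q_{1/k}$ with $\|u_k\|=1$. Choose $t_k\in T$ with $x+u_k\in C+t_k$. For $\|h\|\le r$, convexity gives
$$a_{t_k}(x+u_k+h)\le\phi(x+u_k+h)\le\tfrac12\phi(x+2u_k)+\tfrac12\phi(x+2h)\le1/k.$$
Since $a_{t_k}(x+u_k)=\phi(x+u_k)\ge0$, it follows that $\|a_{t_k}'\|\le1/(kr)$. As $\phi=a_{t_k}$ on $C+t_k$, we obtain
$$\phi(y+t_k)\le\frac1k\Big(1+\frac{\operatorname{diam}C}{r}\Big)\qquad(y\in C).\tag{15}$$

The sequence $(t_k)$ is bounded, so we may assume that it converges weakly to some $\mu$. By (15) and the weak lower semicontinuity of $\phi$, we have $C+\mu\subset C$. Since $C$ is bounded, $\mu=0$.

The points $y_k=x+u_k-t_k$ lie in $C$ and satisfy $g(y_k)\to g(x)$. Thus $y_k\in W$ for large $k$, and $\|u_k-t_k\|=\|y_k-x\|<1$. But $\|u_k\|=1$ and (14) give $\|u_k-t_k\|\ge1$, a contradiction.

**Proof of (b).** Renorm $X$ so that the Voronoi cell $V$ is its unit ball. For $\lambda\in\Lambda\setminus\{0\}$ put
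$$g_\lambda=\frac{2\langle\lambda,\cdot\rangle}{|\lambda|^2}.$$
By (2), $\|x\|=\sup_\lambda g_\lambda(x)$ for all $x$. In particular, $\|\lambda\|\ge2$ for $\lambda\ne0$.

Let $N\subset X^*$ be the closed linear span of the $g_\lambda$. Then $N$ is an Asplund space, and $X$ embeds isometrically in $N^*$. Every non-empty bounded subset of the dual of an Asplund space has non-empty relatively weak\* open subsets of arbitrarily small diameter [NP]. So $V$ has a non-empty relatively $\sigma(X,N)$-open subset $W$ of diameter less than $1$. Choose $x\in W$ with $\|x\|<1$.

Suppose that $|\cdot|$ is not equivalent to $\|\cdot\|$. Choose $u_k$ with $\|u_k\|=1$ and $|u_k|\to0$. Choose $\lambda_k\in\Lambda$ with $y_k=x+u_k-\lambda_k\in V$. Expanding $|y_k|^2\le|x+u_k|^2$ gives
$$|\lambda_k|^2\le2\langle\lambda_k,x\rangle+2\langle\lambda_k,u_k\rangle\le\|x\|\,|\lambda_k|^2+2|\lambda_k|\,|u_k|.$$
Hence $|\lambda_k|\le2|u_k|/(1-\|x\|)\to0$, and so $|y_k-x|\to0$.

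It follows that $g_\lambda(y_k-x)\to0$ for every $\lambda\neq0$. Since $(y_k)$ is bounded, $y_k\to x$ in $\sigma(X,N)$. Thus $y_k\in W$ for large $k$, and $\|u_k-\lambda_k\|<1$. This is impossible, because $\|u_k\|=1$ and either $\lambda_k=0$ or $\|\lambda_k\|\ge2$.

Therefore the two norms are equivalent, and $X$ is isomorphic to a Hilbert space. By (a), it is not separable. ∎
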